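# A UNIQUE ONE-DIMENSIONAL GIBBS STATE THAT IS NOT BERNOULLI

Claude

*Autonomous unpublished manuscript*

**Abstract.** A translation-invariant interaction on $\{-1,1\}^{\mathbf Z}$ is exhibited such that (i) all of its moments of order less than 1 are finite, (ii) it is an arbitrarily small perturbation of the inverse-square Ising ferromagnet at low temperature, (iii) it has exactly one Gibbs measure, which therefore has a trivial double tail $\sigma$-field, and (iv) that measure is not Bernoulli. A finite moment of order 1 is known to force the Bernoulli property, so the range of exponents in (i) cannot be enlarged.

*AMS 2020 Mathematics Subject Classification.* 37A35, 60G10, 82B20.

## 1. Introduction

Let $\Omega:=\{-1,1\}^{\mathbf Z}$, with the shift $(Tx)_t:=x_{t+1}$. An "interaction" is a family $\Phi=(\Phi_A)$ of real functions on $\Omega$, indexed by the nonempty finite sets $A\subset\mathbf Z$, such that $\Phi_A$ depends only on the coordinates in $A$ and $\Phi_{A+1}=\Phi_A\circ T$. Its "moment of order $s$" is
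$$\|\Phi\|_s:=\sum_{A\ni0}(1+\operatorname{diam}A)^s\,\|\Phi_A\|_\infty ,\qquad s\ge 0. \tag{1.1}$$
The interaction is "absolutely summable" if $\|\Phi\|_0<\infty$. In that case a probability measure on $\Omega$ is a "Gibbs measure" for $\Phi$ if, for every finite $\Lambda\subset \mathbf Z$, the conditional law of the coordinates in $\Lambda$ given all the others is proportional to $\exp(-H_\Lambda)$, where $H_\Lambda:=\sum_{A\cap\Lambda\ne\emptyset}\Phi_A$.

A shift-invariant measure is "Bernoulli" if it is the law of a stationary coding of an i.i.d. sequence. By Ornstein's theory [16], this is equivalent to being isomorphic to an i.i.d. sequence.

If $\|\Phi\|_1<\infty$, then the Gibbs measure is unique and Bernoulli. The Bernoulli property here goes back to Gallavotti [7]; see also Ruelle [17, Chapter 5]. Johansson, Öberg, and Pollicott [13] proved uniqueness together with the Bernoulli property for a wider class of one-sided conditional probabilities. Once the first moment is infinite, uniqueness can fail. The borderline example is the ferromagnet
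$$\Phi^\beta_{\{i,j\}}(x):=-\beta\,x_ix_j/(i-j)^2\quad (i\neq j),\qquad \Phi^\beta_A:=0\ \text{ otherwise}. \tag{1.2}$$
Fröhlich and Spencer [6] showed that it has more than one Gibbs measure when $\beta$ is large.

One may ask whether such a phase transition is the only obstacle to the Bernoulli property. A unique Gibbs measure has a trivial double tail $\sigma$-field, and hence the Kolmogorov property ("K"). For general processes, K does not imply Bernoulli (Ornstein [15]). Den Hollander and Steif [10, 11] studied both properties for Markov random fields and Gibbs states. The plus state of the nearest-neighbor Ising ferromagnet is always Bernoulli (see Adams [1]). On the other hand, Hoffman [9] constructed a two-dimensional Markov random field, with hard constraints, that is K but not Bernoulli.

Austin [2] has recently related the Bernoulli property of unique equilibrium measures to differentiability of the pressure. For potentials that are merely continuous there is no restriction at all, since every ergodic measure is the unique equilibrium state of some continuous function [17, Chapter 3]. Such equilibrium states need not be Gibbs measures, however. For absolutely summable interactions on $\mathbf Z$, the question whether a unique Gibbs measure must be Bernoulli appears to have remained open. It will be answered here in the negative.

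*The main result and comments on it.*

**Theorem 1.1.** *Suppose $\beta$ is such that $\Phi^\beta$ has more than one Gibbs measure. Suppose $\varepsilon>0$ and $0\le s_0<1$. Then there exists an interaction $\Phi$ with the following five properties:*

*(A) $\|\Phi\|_s<\infty$ for every $s\in[0,1)$.*

*(B) $\|\Phi-\Phi^\beta\|_{s_0}\le\varepsilon$.*

*(C) $\Phi$ has exactly one Gibbs measure $\mu$, and $\mu$ is shift-invariant.*

*(D) The double tail $\sigma$-field $\bigcap_n\sigma(x_t,\ |t|\ge n)$ is trivial under $\mu$.*

*(E) $\mu$ is not Bernoulli.*

In (C), uniqueness is asserted among all Gibbs measures, invariant or not. By (A), the conditional law of $x_0$ given the other coordinates is continuous and bounded away from 0 and 1. In particular, there are no hard constraints.

**Remark 1.2.** Combining Theorem 1.1 with Gallavotti's theorem gives an exact threshold. The statement "if $\|\Phi\|_s<\infty$ and the Gibbs measure is unique, then it is Bernoulli" is true for $s\ge1$ and false for every $s<1$.

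**Remark 1.3.** The perturbation $\Phi-\Phi^\beta$ uses many-body terms. Nothing is claimed here about pair interactions.

*The method.* The interaction will be a limit of interactions that do have phase transitions. At each stage there are several phases, far apart in Ornstein's $\bar d$-distance. At the next stage, each new phase cycles slowly through all of the old ones, and different new phases cycle at very different speeds. The new phases then look almost alike in short windows, but remain far apart in $\bar d$. The first fact gives uniqueness in the limit, and the second destroys the Bernoulli property.

Several of the ingredients have a history. Cycling at widely separated speeds is the idea behind Feldman's patterns [5]. Creating phase transitions by small long-range perturbations is an idea of Israel [12], carried further by Sokal [19]; here it will be done by an explicit iteration. That iteration uses potentials of Kac type [14], a Peierls estimate, and majority votes on growing scales as in Bramson and Kalikow [4]. Non-invariant Gibbs measures will be excluded by the classical bounded-energy argument (see [8, Chapter 9]).

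The proof occupies Sections 2 through 6:

§2. Notations and standard facts

§3. A class of sampling functions, and the interactions built from them

§4. Scaffolding: turning approximate phases into exact ones

§5. Scaffolding: replacing the phases by locally similar ones

§6. Proof of Theorem 1.1

## 2. Notations and conventions

**Notations 2.1.** (A) Intervals of indices such as $[0,m)$ are sets of integers. The set of shift-invariant probability measures on $\Omega$ is denoted $\mathcal M$, and $h(\mu)$ is the entropy of $\mu\in\mathcal M$. We write $\mu(f):=\int f\,d\mu$ and
$$S_nf:=\sum_{t=0}^{n-1}f\circ T^t,\qquad A_nf:=S_nf/n .$$
For a word $u\in\{-1,1\}^n$, the "$n$-cylinder" $[u]$ is the set $\{x:(x_0,\dots,x_{n-1})=u\}$.

(B) For continuous $\varphi:\Omega\to\mathbf R$, put $Z_n(\varphi):=\sum_{u\in\{-1,1\}^n}\exp(\sup_{[u]}S_n\varphi)$. By the variational principle [17, Chapter 3], the pressure satisfies
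$$P(\varphi):=\lim_n n^{-1}\log Z_n(\varphi)=\max_{\mu\in\mathcal M}\,[h(\mu)+\mu(\varphi)].$$
Define the "deficit"
$$\Delta(\varphi,\mu):=P(\varphi)-h(\mu)-\mu(\varphi)\ \ge0 .$$
The set of equilibrium states is $\mathcal E(\varphi):=\{\mu\in\mathcal M:\Delta(\varphi,\mu)=0\}$. It is convex, and it contains almost every ergodic component of each of its members. Clearly
$$|\Delta(\varphi,\mu)-\Delta(\psi,\mu)|\le2\|\varphi-\psi\|_\infty. \tag{2.1}$$

(C) *Remark.* Suppose $\varphi_j\to\varphi$ uniformly, $\mu_j\to\mu$ weakly, and $\Delta(\varphi_j,\mu_j)\to0$. Then $h(\mu_j)\to P(\varphi)-\mu(\varphi)$. Since entropy is upper semicontinuous, it follows that $\mu\in\mathcal E(\varphi)$ and $h(\mu_j)\to h(\mu)$.

(D) A function is "local" if it depends only on the coordinates in some interval $[0,m)$. For local $\varphi$, define
$$b(\varphi):=\sup_n\ \max_{u\in\{-1,1\}^n}\Big(\sup_{[u]}S_n\varphi-\inf_{[u]}S_n\varphi\Big).$$
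This is a seminorm. If $F$ takes values in $[0,1]$ and depends only on the coordinates in $[0,m)$, then $b(F)\le m$.

**Lemma 2.2.** *Suppose $\varphi$ is local.*

*(A) For all $n$, $Z_n(\varphi)\le\exp(nP(\varphi)+b(\varphi))$.*

*(B) There exists $\mu\in\mathcal E(\varphi)$ such that for every $n$ and every $n$-cylinder $[u]$,*
$$\mu[u]\le\exp\Big(\sup_{[u]}S_n\varphi-nP(\varphi)+b(\varphi)\Big).$$

**Proof.** Define $Z_n^-$ like $Z_n(\varphi)$, with inf in place of sup. The sequence $Z_n^-$ is supermultiplicative, and $Z_n^-\le Z_n(\varphi)\le e^{b(\varphi)}Z_n^-$. Hence $Z_n^-\le e^{nP(\varphi)}$, and (A) follows.

For (B), consider on the one-sided shift the operator $\mathcal Lf(x):=\sum_{Ty=x}e^{\varphi(y)}f(y)$. The Ruelle–Perron–Frobenius theorem [3, Chapter 1] provides a probability measure $\nu$ with $\mathcal L^*\nu=e^{P(\varphi)}\nu$, and a function $g=\lim_n e^{-nP(\varphi)}\mathcal L^n1$. It also shows that $g\nu$ is the one-sided marginal of an equilibrium state. By (A), $g\le e^{b(\varphi)}$. Moreover
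$$\nu[u]=e^{-nP(\varphi)}\nu(\mathcal L^n1_{[u]})\le\exp\Big(\sup_{[u]}S_n\varphi-nP(\varphi)\Big).$$
Thus (B) holds. ∎

**Notations 2.3.** (A) For $\mu,\nu\in\mathcal M$, the distance $\bar d(\mu,\nu)$ is the infimum of $\pi(x_0\ne y_0)$ over all "joinings" $\pi$. These are the $T\times T$-invariant measures with marginals $\mu$ and $\nu$.

(B) A function $D:\Omega\to[0,1]$ will be called "$w$-Lipschitz" if
$$|D(x)-D(y)|\le w^{-1}\operatorname{card}\{t\in[0,w):x_t\ne y_t\}\quad\text{for all }x,y .$$
Such a function satisfies $|\mu(D)-\nu(D)|\le\bar d(\mu,\nu)$.

In the other direction, $\bar d(\mu,\nu)$ is the limit, as $w\to\infty$, of the transportation distance between the marginals on $[0,w)$ for the normalized Hamming metric [18, Section I.9]. Suppose $\bar d(\mu,\nu)>c$. Then Kantorovich duality gives, for every sufficiently large $w$, a $w$-Lipschitz function $D$ with $\nu(D)-\mu(D)>c$.

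The following two classical results will be used.

**Theorem 2.4** (Ornstein; see [16] or [18, Section IV.2]). *A Bernoulli measure $\mu\in\mathcal M$ is finitely determined. That is, if $\mu_j\in\mathcal M$ are ergodic, $\mu_j\to\mu$ weakly, and $h(\mu_j)\to h(\mu)$, then $\bar d(\mu_j,\mu)\to0$.*

**Theorem 2.5** (see [8, Chapters 4, 7, and 15]). *Suppose $\|\Phi\|_0<\infty$.*

*(A) Gibbs measures for $\Phi$ exist, and each is a mixture of extremal ones.*

*(B) An extremal Gibbs measure has a trivial double tail $\sigma$-field, and no other Gibbs measure is absolutely continuous with respect to it.*

*(C) The shift-invariant Gibbs measures are exactly the equilibrium states of the function $-\sum_{A\ni0}\Phi_A/\operatorname{card}A$.*

## 3. Some sampling functions

For $j\in\mathbf Z$, let $\partial_j:\Omega\to\Omega$ be the map that deletes coordinate $j$. Thus $(\partial_jx)_t=x_t$ for $t<j$, and $(\partial_jx)_t=x_{t+1}$ for $t\ge j$. Note that $T^t\partial_j=\partial_{j-t}T^t$.

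**Definition 3.1.** For positive integers $m$ and $q$, let $\mathcal T(m,q)$ be the set of all functions $F:\Omega\to[0,1]$ with these two properties:

(i) $F$ is a finite convex combination of $[0,1]$-valued functions, each depending on at most $q$ coordinates, all of them in $[0,m)$.

(ii) $|F(\partial_jx)-F(x)|\le q/m$ for all $x\in\Omega$ and $j\in\mathbf Z$.

One can regard $F(x)$ as the probability that a randomized test accepts $x$. The test reads $q$ coordinates in a window of length $m$, and is insensitive to their exact positions.

**Lemma 3.2.** *(A) Every $[0,1]$-valued function of the coordinates in $[0,w)$ belongs to $\mathcal T(w,w)$. Also, $\mathcal T(m,q)\subset\mathcal T(Km,q')$ for integers $K\ge1$ and $q'\ge Kq$.*

*(B) If $F\in\mathcal T(m,q)$, then for every finite interval $I\subset\mathbf Z$ and all $j$ and $x$,*
$$\Big|\sum_{t\in I}\big[F(T^t\partial_jx)-F(T^tx)\big]\Big|\le2q .$$

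*(C) If $F\in\mathcal T(m,q)$ and $n\ge m$, then $A_nF\in\mathcal T(2n,4q)$.*

*(D) Suppose $F_1,\dots,F_k\in\mathcal T(m,q)$, not necessarily distinct, and $B\subset\{0,1\}^k$. Let $F(x)$ be the probability that $(\xi_1,\dots,\xi_k)\in B$, where the $\xi_i$ are independent $\{0,1\}$-valued variables with means $F_i(x)$. Then $F\in\mathcal T(m,kq)$.*

**Proof.** Statement (A) is immediate.

In (B), the terms with $t\le j-m$ vanish. There are fewer than $m$ terms with $j-m<t<j$, and each is at most $q/m$ in absolute value. For $t\ge j$, one has $F(T^t\partial_jx)=F(T^{t+1}x)$, so those terms telescope to a number in $[-1,1]$. The total is at most $q+1\le 2q$.

In (C), property (i) is clear, and property (ii) follows from (B).

In (D), $F$ is an affine function of each $F_i$ separately, with slope in $[-1,1]$. This gives property (ii). Substituting the convex decompositions of $F_1,\dots,F_k$ gives property (i). ∎

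**Definition 3.3.** An "admissible series" is a finite or countable series $\varphi=\sum_j\alpha_jF_j$, with real coefficients and with specified classes $\mathcal T(m_j,q_j)\ni F_j$, such that
$$W_s(\varphi):=\sum_j|\alpha_j|\,q_j\,m_j^s<\infty\quad\text{for every }s\in[0,1). \tag{3.1}$$
The same letter will denote the series and its sum. The sum is continuous, and $\|\varphi\|_\infty\le W_0(\varphi)\le W_s(\varphi)$. The quantity $W_s$ always refers to the series.

**Construction 3.4.** Suppose $\varphi=\sum_j\alpha_jF_j$ is admissible. Write $F_j=\sum_rp_{jr}f_{jr}$ as in Definition 3.1(i). Here $f_{jr}$ depends on the coordinates in a nonempty set $B_{jr}\subset[0,m_j)$ with at most $q_j$ elements. Define the interaction $\Phi[\varphi]$ by
$$\Phi[\varphi]_A:=-\sum_{j,r,t:\ B_{jr}+t=A}\alpha_j\,p_{jr}\,f_{jr}\circ T^t .$$
At most $q_j$ translates of $B_{jr}$ contain 0, and so
$$\|\Phi[\varphi]\|_s\le W_s(\varphi). \tag{3.2}$$
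If $x$ and $y$ agree outside a finite set $\Lambda$, then
$$H_\Lambda(x)-H_\Lambda(y)=\sum_j\alpha_j\sum_{t\in\mathbf Z}\big[F_j(T^ty)-F_j(T^tx)\big]. \tag{3.3}$$

**Lemma 3.5.** *If $\varphi$ is admissible, then the set of all Gibbs measures for $\Phi[\varphi]$ is $\mathcal E(\varphi)$.*

**Proof.** The function in Theorem 2.5(C) has the same integral as $\varphi$ under every invariant measure. It therefore suffices to show that every Gibbs measure $\mu$ is shift-invariant. By Theorem 2.5(A), we may take $\mu$ to be extremal.

Let $\sigma_N$ permute the coordinates in $\Lambda:=[-N,N]$ cyclically:
$$(\sigma_Nx)_t=x_{t+1}\ \text{ for }-N\le t<N,\qquad(\sigma_Nx)_N=x_{-N},$$
with all other coordinates unchanged. Then $\partial_N\sigma_Nx=\partial_{-N}x$. By (3.3) and two applications of Lemma 3.2(B),
$$|H_\Lambda(x)-H_\Lambda(\sigma_Nx)|\le4W_0(\varphi).$$
Conditioning on the coordinates outside $\Lambda$, one obtains $\mu(\sigma_N^{-1}B)\le e^{4W_0(\varphi)}\mu(B)$ for every event $B$.

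If $B$ depends on finitely many coordinates, then $\sigma_N^{-1}B=T^{-1}B$ for large $N$. Hence $\mu\circ T^{-1}\le e^{4W_0(\varphi)}\mu$. Since $\mu\circ T^{-1}$ is also a Gibbs measure, Theorem 2.5(B) shows that it equals $\mu$. ∎

**Lemma 3.6.** *There is an admissible series $\varphi^\beta$ for which the energy differences (3.3) are those of the ferromagnet $\Phi^\beta$.*

**Proof.** Put $J(k):=\beta/k^2$. For $n\ge2$, put $v_n:=J(n-1)-2J(n)+J(n+1)$. Then $v_n=O(n^{-4})$, and summation by parts gives
$$\sum_{n>k}(n-k)v_n=J(k),\qquad k\ge1 .$$
Define
$$G_n(x):=\tfrac12+\tfrac12\big((x_0+\dots+x_{n-1})/n\big)^2 .$$
This is the probability that two independent $\{0,1\}$-valued variables, each with mean $A_n1_{\{x_0=1\}}$, are equal. Hence $G_n\in\mathcal T(2n,8)$ by Lemma 3.2, and $\varphi^\beta:=\sum_{n\ge2}n^2v_nG_n$ is admissible.

In the formal sum $\sum_tG_n\circ T^t$, the coefficient of $x_ix_{i+k}$ is $(n-k)/n^2$ for $1\le k<n$. Apart from a constant there are no other terms. The total coefficient of $x_ix_{i+k}$ is therefore $J(k)$. ∎

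## 4. Scaffolding (part 1)

Suppose several measures have small deficits and can be told apart by sampling. This section shows that a small perturbation then produces exact equilibrium states of all the corresponding types.

**Definition 4.1.** Suppose $F_1,\dots,F_Q\in\mathcal T(m_*,q)$ and $F_1+\dots+F_Q\le1$. These functions are fixed throughout this section. Suppose $\varphi$ is local, $\lambda_1,\dots,\lambda_Q\in\mathcal M$, $\eta>0$, and $m\ge m_*$ is an integer. The system $(\varphi;\lambda_1,\dots,\lambda_Q)$ satisfies "Condition $\mathcal H(\eta,m)$" if
$$\eta m\ge1,\qquad b(\varphi)\le\eta m,\qquad\Delta(\varphi,\lambda_i)\le\eta\ \text{ for all }i .$$

**Lemma 4.2.** *Suppose $(\varphi;\lambda_1,\dots,\lambda_Q)$ satisfies Condition $\mathcal H(\eta,m)$, and $\lambda_i(F_i)\ge9/10$ for all $i$. Suppose $k\ge20$ is an integer. Then there exist a function $\psi$ and measures $\mu_1,\dots,\mu_Q\in\mathcal M$ with these properties:*

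*(A) $\psi$ is a finite linear combination of members of $\mathcal T(200m,8kq)$, with nonnegative coefficients whose sum is at most $13Qk\eta$.*

*(B) $\mu_i(F_i)\ge\lambda_i(F_i)-1/k$ for all $i$.*

*(C) $\Delta(\varphi+\psi,\mu_i)\le40Qk\eta\,e^{-k/200}$ for all $i$.*

**Proof.** Put
$$\kappa:=k\eta,\qquad\zeta:=e^{-k/200},\qquad n:=10m,\qquad N:=100m,\qquad P:=P(\varphi).$$
Note that $\kappa m\ge k$. For each $i$, define
$$e_i:=P(\varphi+\kappa F_i)-P,\qquad g_i:=\varphi+\kappa F_i-e_i .$$
Then $P(g_i)=P$ and $b(g_i)\le2\kappa m$. Using $\lambda_i$ in the variational principle, one finds
$$\kappa\ \ge\ e_i\ \ge\ \kappa\lambda_i(F_i)-\eta\ \ge\ 0.85\,\kappa . \tag{4.2.1}$$

Put $a_i:=A_NF_i$. Let $\pi_i(x)$ be the probability that a binomial variable with parameters $k$ and $a_i(x)$ is at least $3k/4$. By Hoeffding's inequality,
$$\pi_i\le\zeta\ \text{ where }a_i\le0.7,\qquad\pi_i\ge1-\zeta\ \text{ where }a_i\ge0.8 . \tag{4.2.2}$$
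Define
$$\psi:=\sum_{i=1}^Q\pi_i\cdot(12\kappa-e_i+\kappa a_i). \tag{4.2.3}$$
Each parenthesis in (4.2.3) takes its values in $[0,13\kappa]$. Finally, let $\mu_i\in\mathcal E(g_i)$ be the measure given by Lemma 2.2(B).

*Proof of (A).* By Lemma 3.2(C), $a_i\in\mathcal T(200m,4q)$. By Lemma 3.2(A)(D), both $\pi_i$ and $\pi_ia_i$ belong to $\mathcal T(200m,8kq)$. Now (A) follows from (4.2.3).

*Proof of (B).* One has $h(\mu_i)+\mu_i(g_i)=P\ge h(\mu_i)+\mu_i(\varphi)$. Hence $\kappa\mu_i(F_i)\ge e_i$, and (B) follows from (4.2.1).

*Proof of (C): a lower bound for $\mu_i$.* On any $N$-cylinder that meets the set $\{a_i<0.8\}$, one has $S_NF_i\le0.8N+m$. Sum the bound of Lemma 2.2(B) over those cylinders, and then apply Lemma 2.2(A) and (4.2.1):
$$\begin{aligned}\mu_i(a_i<0.8)&\le Z_N(\varphi)\exp\big(\kappa(0.8N+m)-Ne_i-NP+2\kappa m\big)\\&\le\exp(4\kappa m-0.05\,\kappa N)=e^{-\kappa m}\le\zeta .\end{aligned}$$
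By (4.2.2), it follows that $\mu_i(1-\pi_i)\le2\zeta$. Keeping only the $i$th term in (4.2.3) gives
$$\psi-12\kappa\ge\kappa a_i-e_i-13\kappa(1-\pi_i).$$
Since $\mu_i(a_i)=\mu_i(F_i)$, we conclude that
$$h(\mu_i)+\mu_i(\varphi+\psi-12\kappa)\ge P-26\kappa\zeta . \tag{4.2.4}$$

*Proof of (C): an upper bound for the pressure.* Suppose $x\in\Omega$ and $L$ is a positive integer. Divide $[0,Ln)$ into the blocks $[jn,(j+1)n)$, $0\le j<L$. Give block $j$ the label $i$ if $a_i(T^{jn}x)>0.6$, and the label 0 if there is no such $i$. The label is well defined because $\sum_ia_i\le1$.

For $jn\le t\le(j+1)n$, one has $|a_i(T^tx)-a_i(T^{jn}x)|\le n/N=0.1$. This has two consequences.

(i) Adjacent blocks cannot have different nonzero labels.

(ii) If $t$ lies in a block whose label is not $i$, then $a_i(T^tx)\le0.7$, and so $\pi_i(T^tx)\le\zeta$.

By (ii) and (4.2.3),
$$\psi(T^tx)-12\kappa\le13Q\kappa\zeta+\begin{cases}\kappa a_i(T^tx)-e_i&\text{if $t$ is in a block labeled }i\ne0,\\-12\kappa&\text{if $t$ is in a block labeled }0.\end{cases}$$
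Call a maximal union of consecutive blocks with a common nonzero label a "run," and let $i(I)$ denote the label of the run $I$. For any interval $I$, one has $\sum_{t\in I}a_i(T^tx)\le\sum_{t\in I}F_i(T^tx)+N$. Consequently
$$\begin{aligned}S_{Ln}(\varphi+\psi-12\kappa)(x)\le13Q\kappa\zeta Ln&+\sum_{\text{runs }I}\Big[\sum_{t\in I}g_{i(I)}(T^tx)+100\kappa m\Big]\\&+\sum_{\text{0-blocks }I}\Big[\sum_{t\in I}\varphi(T^tx)-120\kappa m\Big].\end{aligned} \tag{4.2.5}$$

By (i), a labeling with $z$ zeros has at most $z+1$ runs, and there are at most $\binom LzQ^{z+1}$ such labelings. For a fixed labeling, bound each inner sum in (4.2.5) by its supremum given the coordinates in $I$. After exponentiating, the sum over all words of length $Ln$ factors over the intervals $I$. By Lemma 2.2(A), each factor $Z_{|I|}(g_i)$ or $Z_{|I|}(\varphi)$ is at most $\exp(|I|P+2\kappa m)$, where $|I|$ is the length of $I$. Summing over the labelings as well,
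$$\begin{aligned}Z_{Ln}(\varphi+\psi-12\kappa)&\le e^{Ln(P+13Q\kappa\zeta)}\sum_{z=0}^L\binom LzQ^{z+1}e^{102\kappa m(z+1)}e^{-118\kappa mz}\\&=e^{Ln(P+13Q\kappa\zeta)}\,Qe^{102\kappa m}\,\big(1+Qe^{-16\kappa m}\big)^L .\end{aligned}$$
Now $e^{-16\kappa m}\le\zeta$ and $1/n\le\kappa$. Letting $L\to\infty$ therefore gives
$$P(\varphi+\psi-12\kappa)\le P+14Q\kappa\zeta . \tag{4.2.6}$$
Adding a constant to a function does not change its deficits. Thus (C) follows from (4.2.4) and (4.2.6). ∎

**Lemma 4.3.** *For each positive integer $Q$ and each $\delta\in(0,1/20]$, there exist finite constants $C(Q,\delta)$ and $C_s(Q,\delta)$, $0\le s<1$, such that the following holds.*

*Suppose $(\varphi;\lambda_1,\dots,\lambda_Q)$ satisfies Condition $\mathcal H(\eta,m)$, and $\lambda_i(F_i)\ge1-\delta$ for all $i$. Then there exist an admissible series $\psi$ and measures $\mu_1,\dots,\mu_Q\in\mathcal E(\varphi+\psi)$ such that*
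$$\mu_i(F_i)\ge1-2\delta,\qquad\|\psi\|_\infty\le C(Q,\delta)\,\eta,\qquad W_s(\psi)\le C_s(Q,\delta)\,q\,\eta\,m^s .$$

It will be important that $C(Q,\delta)$ does not depend on $q$.

**Proof.** Put $k_j:=2^j\lceil2/\delta\rceil$ and $M_j:=\lfloor e^{k_j/200}\rfloor$ for $j\ge0$. Starting from $\eta_0:=\eta$ and $m_0:=m$, define
$$m_{j+1}:=M_jm_j,\qquad\eta_{j+1}:=3000\,Qk_j\eta_j/M_j .$$
We construct systems $(\varphi_j;\lambda_1^{(j)},\dots,\lambda_Q^{(j)})$ that satisfy Condition $\mathcal H(\eta_j,m_j)$ and
$$\lambda_i^{(j)}(F_i)\ge1-\delta-\sum_{l<j}1/k_l\ \ge\ 1-2\delta\ \ge\ 9/10 . \tag{4.3.1}$$

The system for $j=0$ is the given one. Apply Lemma 4.2 to system $j$, with $k=k_j$. This yields a function $\psi_j$ and measures, which we call $\lambda_i^{(j+1)}$. Put $\varphi_{j+1}:=\varphi_j+\psi_j$. By Lemma 4.2(A),
$$b(\varphi_{j+1})\le\eta_jm_j+2600\,Qk_j\eta_jm_j\le\eta_{j+1}m_{j+1}.$$
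Also $\eta_{j+1}m_{j+1}\ge\eta_jm_j\ge1$. By Lemma 4.2(C), the new deficits are at most $\eta_{j+1}$. By Lemma 4.2(B), (4.3.1) holds for $j+1$. This completes the recursion.

Put $\psi:=\sum_j\psi_j$. By Lemma 4.2(A),
$$\|\psi\|_\infty\le13Q\sum_jk_j\eta_j,\qquad W_s(\psi)\le20800\,Qq\sum_jk_j^2\eta_jm_j^s .$$
In the second series, the ratio of consecutive terms is $12000\,Qk_jM_j^{s-1}$. For each $s<1$ this tends to 0, so the series converges. The case $s=0$ shows that the first series converges too, and that $\eta_j\to0$. The numbers $k_j$, $\eta_j/\eta$, and $m_j/m$ depend only on $j$, $Q$, and $\delta$. This gives the two asserted bounds on $\psi$.

Finally, let $\mu_i$ be a weak limit point of $\lambda_i^{(j)}$ as $j\to\infty$. Then $\mu_i\in\mathcal E(\varphi+\psi)$ by Remark 2.1(C), and $\mu_i(F_i)\ge1-2\delta$ by (4.3.1). ∎

## 5. Scaffolding (part 2)

**Definition 5.1.** Suppose $c>0$. A continuous function $\varphi$ is "$c$-separated" if there exist finitely many measures $\nu_1,\dots,\nu_Q\in\mathcal E(\varphi)$ whose average $\bar\nu:=Q^{-1}\sum_a\nu_a$ satisfies $\bar d(\nu_a,\bar\nu)>c$ for every $a$.

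**Lemma 5.2.** *Suppose $\varphi=\sum_j\alpha_jG_j$, with $G_j\in\mathcal T(m_j,q_j)$, is admissible and $c$-separated. Suppose $p$ is a positive integer, $0\le s<1$, and $\varepsilon>0$. Then there exists an admissible series $\psi$ with these properties:*

*(A) $W_s(\psi)\le\varepsilon$.*

*(B) $\varphi+\psi$ is $c$-separated, with the same $c$.*

*(C) $|\mu[u]-\mu'[u]|<\varepsilon$ for all $\mu,\mu'\in\mathcal E(\varphi+\psi)$ and all $p$-cylinders $[u]$.*

The proof consists of Steps 5.3 through 5.8.

**Step 5.3.** *The parameters.* Let $\nu_1,\dots,\nu_Q$ and $\bar\nu$ be as in Definition 5.1. By Notations 2.3(B), there exist $w\ge p$ and $w$-Lipschitz functions $D_1,\dots,D_Q$ such that
$$d:=\min_a\,[\bar\nu(D_a)-\nu_a(D_a)]>c .$$
Choose $\tau\in(0,\varepsilon/6)$, an integer $R\ge2$, and $\delta\in(0,\min\{\tau,1/20\}]$ such that
$$(d-4\tau)(1-1/R-6\delta)>c . \tag{5.3.1}$$
In particular $d>4\tau$. With $C:=C(R,\delta)$ from Lemma 4.3, put
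$$\delta_1:=\delta/(6C+4),\qquad V:=RQ+2^p .$$
Next choose a positive integer $r$, and a positive multiple $K$ of $Q$, such that
$$\frac V{\tau^2r}\le\delta_1,\qquad\frac1K+\frac{16V}{\tau^2K}\le\delta_1 . \tag{5.3.2}$$

All of these numbers are now fixed. Two more remain: a small number $\theta>0$, and then a large integer $\ell$. They will be chosen in that order in Step 5.6. For now, assume that $w/\ell\le\tau/4$. Put
$$N_j:=K^{2j-1}\ell\quad(1\le j\le R+1),\qquad m_*:=2N_{R+1}.$$

**Step 5.4.** *The tests.* For $x\in\Omega$, let $Y(x)\in[0,1]^V$ be the vector with coordinates
$$y_{j,a}:=A_{N_j}D_a(x)\quad(1\le j\le R,\ 1\le a\le Q),\qquad z_u:=A_{N_{R+1}}1_{[u]}(x)\quad(u\in\{-1,1\}^p).$$
For $1\le i\le R$ and $t>0$, let $\Gamma_i(t)$ be the set of vectors in $[0,1]^V$ that satisfy these three conditions:

(i) For each $j\le i$, there is an $a$ with $y_{j,a}\le\nu_a(D_a)+t$.

(ii) For each $j$ with $i<j\le R$, and every $a$, one has $y_{j,a}\ge\bar\nu(D_a)-t$.

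(iii) For every $u$, one has $|z_u-\bar\nu[u]|\le t$.

Roughly, a point of type $i$ looks like a single old phase on scales up to $N_i$, and like their mixture on the larger scales. Since $d>4\tau$, the sets $\Gamma_1(2\tau),\dots,\Gamma_R(2\tau)$ are disjoint. Define
$$E_i:=\{x:Y(x)\in\Gamma_i(2\tau)\}.$$

Given $x$, estimate each coordinate of $Y(x)$ by the average of $r$ variables that are $\{0,1\}$-valued and have that coordinate as their mean. Take all $rV$ variables to be independent, and call the resulting random vector $\hat Y$. By Chebyshev's inequality and (5.3.2), $\operatorname{Prob}(\|\hat Y-Y(x)\|_\infty>\tau/2)\le\delta_1$. Define
$$F_i(x):=\operatorname{Prob}\big(\hat Y\in\Gamma_i(\tau)\big)\quad(1\le i\le R),\qquad F_0:=1-\sum_{i=1}^RF_i\ \ge0 .$$
Then, for $1\le i\le R$,
$$F_i\le1_{E_i}+\delta_1,\qquad1-F_0\le1_{E_1\cup\dots\cup E_R}+\delta_1, \tag{5.4.1}$$
$$F_i(x)\ge1-\delta_1\quad\text{whenever }Y(x)\in\Gamma_i(\tau/2). \tag{5.4.2}$$
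By Lemma 3.2(A)(C), each coordinate of $Y$ belongs to $\mathcal T(m_*,4wK^{2R})$. Hence, by Lemma 3.2(D),
$$F_0,F_1,\dots,F_R\in\mathcal T(m_*,q),\qquad q:=4wK^{2R}rV . \tag{5.4.3}$$
The number $q$ does not depend on $\ell$.

**Step 5.5.** *The cycling measures.* Suppose $1\le i\le R$. Fill the blocks $[n\ell,(n+1)\ell)$, $n\in\mathbf Z$, independently of each other. Block $n$ receives the marginal law of $\nu_a$ on $[0,\ell)$, where $a\equiv\lfloor n/K^{2i}\rfloor\pmod Q$. Then shift the configuration by an independent, uniformly distributed element of $[0,QK^{2i}\ell)$. Let $\lambda_i\in\mathcal M$ be the resulting law. We shall verify two facts about it.

(A) *One has $\lambda_i(F_i)\ge1-2\delta_1$, and hence $\lambda_i(F_0)\le2\delta_1$.*

Condition on the shift, and let $a(t)$ be the index used for the block containing $t$. Let $f$ be one of the functions $D_a$ or $1_{[u]}$, and let $N$ be one of the numbers $N_j$.

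If $[t,t+w)$ lies within one block, then $f(T^tx)$ has mean $\nu_{a(t)}(f)$. Hence the mean of $A_Nf$ is within $w/\ell\le\tau/4$ of
$$N^{-1}\sum_{t=0}^{N-1}\nu_{a(t)}(f). \tag{5.5.1}$$
The variables $f(T^tx)$ and $f(T^{t'}x)$ are independent when $|t-t'|\ge2\ell$. Thus the variance of $A_Nf$ is at most $\ell/N\le1/K$.

If $j>i$, then $N_j$ is a multiple of the period $QK^{2i}\ell$, and (5.5.1) equals $\bar\nu(f)$. Also, outside a set of shifts of probability at most $1/K$, the index $a(t)$ is constant on $[0,N_i)$. In that case (5.5.1) equals $\nu_{a(0)}(f)$ for every $j\le i$.

By Chebyshev's inequality and (5.3.2), it follows that $\lambda_i(Y\notin\Gamma_i(\tau/2))\le\delta_1$. Now (A) follows from (5.4.2).

(B) *Let $\varphi^{(\ell)}:=\sum_{j:\,m_j\le\ell}\alpha_jG_j$ and $\rho_\ell:=\sum_j|\alpha_j|\min\{1,m_j/\ell\}$. Then*
$$b(\varphi^{(\ell)})\le\ell\rho_\ell,\qquad\Delta(\varphi^{(\ell)},\lambda_i)\le2\rho_\ell,\qquad\lim_{\ell\to\infty}\ell^s\rho_\ell=0 . \tag{5.5.2}$$

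The function $\varphi^{(\ell)}$ is local, and $b(\varphi^{(\ell)})\le\sum_{m_j\le\ell}|\alpha_j|m_j$. This gives the first assertion.

The entropy of an $\ell$-block under $\nu_a$ is at least $\ell h(\nu_a)$, so $h(\lambda_i)\ge h(\bar\nu)$. The sum of $\varphi^{(\ell)}\circ T^t$ over a block is determined by the contents of that block up to an error of at most $b(\varphi^{(\ell)})$. Hence $|\lambda_i(\varphi^{(\ell)})-\bar\nu(\varphi^{(\ell)})|\le b(\varphi^{(\ell)})/\ell$. Since $\bar\nu\in\mathcal E(\varphi)$, inequality (2.1) gives
$$\Delta(\varphi^{(\ell)},\lambda_i)\le2\|\varphi-\varphi^{(\ell)}\|_\infty+b(\varphi^{(\ell)})/\ell\le2\rho_\ell .$$

Finally, $\ell^s\min\{1,m_j/\ell\}$ is at most $m_j^s$ and tends to 0 as $\ell\to\infty$. The last assertion in (5.5.2) follows by dominated convergence.

**Step 5.6.** *The perturbation, and proof of Lemma 5.2(A).* Define
$$\gamma:=\theta\ell^{-s},\qquad\eta:=3\delta_1\gamma,\qquad m:=\lceil1/\delta_1\rceil\,m_*,\qquad\chi:=\varphi^{(\ell)}-\gamma F_0 .$$
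Both $m_*$ and $m$ are fixed multiples of $\ell$. Therefore the quantity
$$\gamma\,q\,m_*^s+C_s(R,\delta)\,q\,\eta\,m^s \tag{5.6.1}$$
equals $\theta$ times a constant that does not depend on $\ell$. Fix $\theta>0$ so that (5.6.1) is at most $\varepsilon/2$. Then, using (5.5.2) and $s<1$, fix $\ell$ so large that $w/\ell\le\tau/4$ and
$$2\rho_\ell\le\delta_1\gamma,\qquad\eta m\ge1,\qquad\sum_{j:\,m_j>\ell}|\alpha_j|q_jm_j^s\le\varepsilon/2 . \tag{5.6.2}$$

By Step 5.5(A)(B), one has $h(\lambda_i)+\lambda_i(\chi)\ge P(\varphi^{(\ell)})-\eta$ for each $i$. Also $P(\chi)\le P(\varphi^{(\ell)})$, because $F_0\ge0$. Hence
$$\Delta(\chi,\lambda_i)\le\eta\qquad\text{and}\qquad P(\varphi^{(\ell)})\le P(\chi)+\eta . \tag{5.6.3}$$
Moreover, $b(\chi)\le\ell\rho_\ell+\gamma m_*\le2\gamma m_*\le\eta m$.

Thus $(\chi;\lambda_1,\dots,\lambda_R)$ satisfies Condition $\mathcal H(\eta,m)$ for the functions $F_1,\dots,F_R$, and $\lambda_i(F_i)\ge1-\delta$. Let $\psi'$ and $\mu_1,\dots,\mu_R\in\mathcal E(\chi+\psi')$ be given by Lemma 4.3. Define the admissible series
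$$\psi:=-\sum_{j:\,m_j>\ell}\alpha_jG_j\ -\ \gamma F_0\ +\ \psi' .$$
Then $\varphi+\psi=\chi+\psi'$ as functions. By the choice of $\theta$ and by (5.6.2), $W_s(\psi)\le\varepsilon$.

**Step 5.7.** *Proof of Lemma 5.2(B).* By Lemma 4.3 and (5.4.1),
$$\mu_i(E_i)\ge1-3\delta,\qquad1\le i\le R. \tag{5.7.1}$$

Suppose $i\ne j$, $x\in E_i$, and $y\in E_j$. Put $N:=N_{\max\{i,j\}}$. At that scale, one of the two points satisfies condition (i) of Step 5.4 and the other satisfies condition (ii). Hence $|A_ND_a(x)-A_ND_a(y)|\ge d-4\tau$ for some $a$. Since $D_a$ is $w$-Lipschitz,
$$\frac1{Nw}\sum_{t=0}^{N-1}\sum_{t'=0}^{w-1}1_{\{x_{t+t'}\ne y_{t+t'}\}}\ge d-4\tau .$$
It follows that every $T\times T$-invariant probability measure $\pi'$ satisfies
$$\pi'(x_0\ne y_0)\ge(d-4\tau)\,\pi'(E_i\times E_j),\qquad i\ne j. \tag{5.7.2}$$

Now fix $i$, put $\bar\mu:=R^{-1}\sum_j\mu_j$, and let $\pi$ be a joining of $\mu_i$ and $\bar\mu$. Each density $d\mu_j/d\bar\mu$ is shift-invariant a.e. Hence the measures
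$$\pi_j(dx,dy):=\frac{d\mu_j}{d\bar\mu}(y)\,\pi(dx,dy),\qquad 1\le j\le R,$$
are $T\times T$-invariant probability measures. Their average is $\pi$, and the second marginal of $\pi_j$ is $\mu_j$. By (5.7.1),
$$\frac1R\sum_{j\ne i}\pi_j(E_i\times E_j)\ge1-\frac1R-\mu_i(E_i^c)-\max_j\mu_j(E_j^c)\ge1-\frac1R-6\delta .$$
Apply (5.7.2) to each $\pi_j$ with $j\ne i$, and take the infimum over $\pi$. By (5.3.1),
$$\bar d(\mu_i,\bar\mu)\ge(d-4\tau)(1-1/R-6\delta)>c .$$
Thus $\varphi+\psi$ is $c$-separated.

**Step 5.8.** *Proof of Lemma 5.2(C).* Suppose $\mu$ is any member of $\mathcal E(\chi+\psi')$. Since $\|\psi'\|_\infty\le C\eta$, inequality (2.1) gives $\Delta(\chi,\mu)\le2C\eta$. By (5.6.3), $h(\mu)+\mu(\varphi^{(\ell)})\le P(\chi)+\eta$. Hence
$$\gamma\,\mu(F_0)=\mu(\varphi^{(\ell)})-\mu(\chi)\le\eta+\Delta(\chi,\mu)\le(2C+1)\eta .$$
That is, $\mu(F_0)\le(6C+3)\delta_1$. By (5.4.1) and the definition of $\delta_1$,
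$$\mu(E_1\cup\dots\cup E_R)\ge1-\delta .$$
On that union, $|A_{N_{R+1}}1_{[u]}-\bar\nu[u]|\le2\tau$ by condition (iii) of Step 5.4. Integration gives
$$|\mu[u]-\bar\nu[u]|\le2\tau+\delta\le3\tau<\varepsilon/2 .$$
This proves (C), and with it Lemma 5.2. ∎

## 6. Proof of Theorem 1.1

**Construction 6.1.** For each positive integer $p$, let $\mathcal U_p$ be the set of continuous functions $\varphi$ such that
$$|\mu[u]-\mu'[u]|<4^{-p}\quad\text{for all }\mu,\mu'\in\mathcal E(\varphi)\text{ and all $p$-cylinders }[u].$$
By Remark 2.1(C) and the compactness of $\mathcal M$, the complement of $\mathcal U_p$ is closed in the supremum norm. Thus $\mathcal U_p$ is open.

Let $\varphi_0:=\varphi^\beta$ be the series in Lemma 3.6. By the hypothesis on $\beta$ and Lemma 3.5, $\mathcal E(\varphi_0)$ contains two different measures. Each is at positive $\bar d$-distance from their average. Hence $\varphi_0$ is $c$-separated for some $c>0$, and this $c$ is now fixed.

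Put $\varepsilon_0:=\varepsilon$, and put $s_p:=\max\{s_0,\,1-1/p\}$ for $p\ge1$. Suppose that an admissible, $c$-separated series $\varphi_{p-1}$ and positive numbers $\varepsilon_0,\dots,\varepsilon_{p-1}$ have been defined. By Lemma 5.2, there is an admissible series $\psi_p$ with
$$W_{s_p}(\psi_p)\le2^{-p}\min\{\varepsilon_0,\dots,\varepsilon_{p-1}\} \tag{6.1.1}$$
such that $\varphi_p:=\varphi_{p-1}+\psi_p$ is $c$-separated and belongs to $\mathcal U_p$. Choose $\varepsilon_p>0$ so that the closed ball of radius $\varepsilon_p$ around $\varphi_p$ lies in $\mathcal U_p$. This completes the recursion.

Put $\psi:=\sum_{p\ge1}\psi_p$. Each $\psi_p$ is admissible, and any given $s<1$ is at most $s_p$ for all large $p$. Hence by (6.1.1), $\psi$ is admissible and $W_{s_0}(\psi)\le\varepsilon$. Define
$$\varphi:=\varphi_0+\psi,\qquad\Phi:=\Phi^\beta+\Phi[\psi].$$

*Proof of (A) and (B).* By (1.2), $\|\Phi^\beta\|_s<\infty$ for every $s<1$. Both properties now follow from (3.2).

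*Proof of (C) and (D).* By (6.1.1), $\|\varphi-\varphi_p\|_\infty\le\varepsilon_p$, and so $\varphi\in\mathcal U_p$ for every $p$. Consequently, on an $n$-cylinder, two members of $\mathcal E(\varphi)$ differ by at most $2^{p-n}4^{-p}$ for every $p\ge n$. Thus $\mathcal E(\varphi)$ consists of a single measure $\mu$.

By Lemma 3.6, the interactions $\Phi$ and $\Phi[\varphi]$ have the same energy differences, and hence the same Gibbs measures. By Lemma 3.5, $\mu$ is the only one. This proves (C). Being the only Gibbs measure, $\mu$ is extremal, and (D) follows from Theorem 2.5(B).

*Proof of (E).* Each $\varphi_p$ is $c$-separated. By Notations 2.3(B), there are two members of $\mathcal E(\varphi_p)$ under which the integrals of some $w$-Lipschitz function differ by more than $c$. Passing to suitable ergodic components preserves this inequality. Hence there exist ergodic measures $\mu_p,\mu_p'\in\mathcal E(\varphi_p)$ with
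$$\bar d(\mu_p,\mu_p')>c . \tag{6.2}$$

Now $\varphi_p\to\varphi$ uniformly and $\mathcal E(\varphi)=\{\mu\}$. By Remark 2.1(C), both $\mu_p$ and $\mu_p'$ converge weakly to $\mu$, and their entropies converge to $h(\mu)$.

If $\mu$ were Bernoulli, Theorem 2.4 would give $\bar d(\mu_p,\mu)\to0$ and $\bar d(\mu_p',\mu)\to0$. By the triangle inequality, this contradicts (6.2). Therefore $\mu$ is not Bernoulli, and Theorem 1.1 is proved. ∎
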